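\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb R}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
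\numberwithin{equation}{section}

\begin{document}

\title[Unconditional bases of piecewise polynomials]
{Unconditional bases of step functions and piecewise polynomials: The exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seeger and Ullrich showed that the Haar system is not an unconditional basis
of the Sobolev space $L^s_p$ if $1/2\le s<1/p$. We prove that no other system
of functions with boundedly many values is one either. For $1<p,q<\infty$, the
Triebel-Lizorkin space $F^s_{p,q}(\rr^d)$ has an unconditional basis of such
functions if and only if $s<\min\{1/p,1/q\}$. The level sets may be arbitrary
measurable sets, and no orthogonality, localization or self-similarity is
assumed. In particular, no martingale basis is unconditional in any of these
spaces in which the Haar system is not. For piecewise polynomials of degree
$n$ with boundedly many pieces the exact condition is $s<n+\min\{1/p,1/q\}$.
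\end{abstract}

\maketitle

\section{Introduction}

Let $1<p,q<\infty$. The Haar functions belong to the Triebel-Lizorkin space
$F^s_{p,q}(\rr^d)$ and to its dual when $-1/p'<s<1/p$. In this range they
form an unconditional basis of the Besov spaces $B^s_{p,q}$
\cite{triebel-bases}, and a Schauder basis of $F^s_{p,q}$ if suitably ordered
\cite{gsu-schauder}. Triebel \cite{triebel-bases} proved unconditionality in
$F^s_{p,q}$ under the stronger condition
\begin{equation}\label{range}
 \max\{-1/p',-1/q'\}<s<\min\{1/p,1/q\},
\end{equation}
and asked whether the restriction involving $q$ is needed. The question was
open even for the Sobolev spaces $L^s_p=F^s_{p,2}$. It was answered by Seeger
and Ullrich \cite{su} for $d=1$, and by Garrig\'os, Seeger and Ullrich
\cite{gsu-endpoint} for all $d$.

\begin{thm}[\cite{triebel-bases,su,gsu-endpoint}]
The Haar system is an unconditional basis of $F^s_{p,q}(\rr^d)$ if and only
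if \eqref{range} holds.
\end{thm}

Explicit Haar projections with large norms were then exhibited in
\cite{su-det}. Srivastava \cite{sriv} found the corresponding restriction for
Battle-Lemari\'e spline wavelets, and Haar multipliers outside the range
\eqref{range} were studied in \cite{gsu-mult}. All these results concern one
particular system generated by dyadic dilations and translations, and the
counterexamples are built on the known positions of its singularities.

This leaves open whether the failure is a defect of the Haar system or a
property of the space. One might hope to repair it by splitting cubes
unevenly, by using sets of other shapes, or by giving up orthogonality. In
$L^p$, after all, every martingale difference sequence is unconditional
\cite{burk}. The purpose of this paper is to show that no such repair exists.

\begin{definition}
For integers $n\ge0$ and $k\ge1$ let $\cP_{n,k}$ be the class of locally
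integrable functions $f$ on $\rr^d$ with the following property: $\rr^d$ can
be partitioned into at most $k$ measurable sets, on each of which $f$ agrees
a.e.\ with a polynomial of total degree at most $n$.
\end{definition}

The partition depends on $f$, and its sets may be unbounded, disconnected or
fractal. Thus $\cP_{0,k}$ consists of all functions with at most $k$ values.
Our main result is as follows.

\begin{theorem}\label{main}
Let $d\ge1$, $n\ge0$, $1<p,q<\infty$ and $s\in\rr$. The following are
equivalent.

(i) For some $k$, the space $F^s_{p,q}(\rr^d)$ has an unconditional basis
contained in $\cP_{n,k}$.

(ii) $s<n+\min\{1/p,1/q\}$.
\end{theorem}

The heart of the matter is that (i) fails when $p<q$ and
$n+1/q\le s<n+1/p$. In this range piecewise polynomials are dense, and there
are even unconditional bases in which each element has finitely many pieces,
see \S\ref{unbounded}. But the number of pieces cannot stay bounded. For
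instance, let $1<p<2$. Then $L^s_p$ has no unconditional basis of functions
with boundedly many values if $s\ge1/2$. If $s\ge3/2$, it has no
unconditional basis of piecewise linear finite element functions, each
supported on boundedly many simplices, however the meshes are chosen.

The dual of the reflexive space $F^s_{p,q}$ is $F^{-s}_{p',q'}$, and the
coefficient functionals of an unconditional basis form an unconditional basis
of the dual. So Theorem \ref{main} has the following consequence.

\begin{corollary}\label{cor}
Let $1<p,q<\infty$.

(i) $F^s_{p,q}(\rr^d)$ has an unconditional basis whose coefficient
functionals lie in one class $\cP_{n,k}$, for some $k$, if and only if
$s>-n+\max\{-1/p',-1/q'\}$.

(ii) Suppose that $F^s_{p,q}(\rr^d)$ has an unconditional basis such that its
elements and its coefficient functionals take boundedly many values. Then
\eqref{range} holds, so the Haar system is an unconditional basis as well.
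\end{corollary}

Part (ii) applies to expansions in any orthogonal system of functions with
boundedly many values. In particular it applies to all \emph{martingale
bases}, which are obtained by repeatedly splitting one cell of a partition
into two measurable subsets; their elements take at most three values. Thus
Triebel's range cannot be enlarged by any choice of such a filtration.

The mechanism is the following. A jump of height one at unit scale leaves, at
scale $2^{-l}$, a trace of height $2^{ls}$ on a set of measure $\gc2^{-l}$.
For $1/q\le s<1/p$ these traces are summable in $L^p$ but not in $L^q$. This
is harmless for one function, but it becomes visible when many separated
scales are superposed. The use of many separated scales goes back to
\cite{su,su-det}, where it is combined with estimates from \cite{cs}. The new
difficulty is that the elements of an arbitrary basis have no given scale or
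location. We extract both from the distribution of the pairing between each
element and its coefficient functional, and then build the test functions by
a selection procedure.

The paper is organized as follows. In \S2 we collect facts on local means,
oscillations and jumps. In \S3 we state two propositions which provide the
test functions, and in \S4 we deduce that (i) implies (ii). The propositions
are proved in \S5 and \S6. In \S7 we construct bases under condition (ii),
and \S8 contains some remarks and open problems.

\section{Preliminaries}

We use complex scalars. The real case follows, since real unconditional bases
can be complexified and the bases constructed in \S7 are real valued.

\subsection{\it Local means}
Put $X=F^s_{p,q}(\rr^d)$ and $\Omega=\rr^d\times\bbN_0$, with the product of
Lebesgue and counting measure. For a function $\phi$ on $\Omega$ let
\[
 |\phi|_q(x)=\Big(\sum_{j\ge0}|\phi(x,j)|^q\Big)^{1/q},\qquad
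 \|\phi\|_Y=\big\||\phi|_q\big\|_p .
\]
Thus $Y=L^p(\ell^q)$, and its dual is $Y'=L^{p'}(\ell^{q'})$.

Fix $\psi_0,\psi\in C^\infty_c((-1,1)^d)$ such that, for some $\eps_0>0$,
$\widehat\psi_0\neq0$ for $|\xi|\le\eps_0$ and $\widehat\psi\ne0$ for
$\eps_0/4\le|\xi|\le\eps_0$. We require $\psi$ to have vanishing moments up
to an order larger than $|s|+n$. Let $\psi_j=2^{jd}\psi(2^j\cdot)$ for
$j\ge1$, and
\[
 Uf(x,j)=2^{js}\,\psi_j*f(x).
\]
Then $\|Uf\|_Y\approx\|f\|_X$, see \cite[\S2.4.6]{triebel2}, \cite{ry}. There
are band limited functions $\tilde\psi_j$, for $j\ge1$ dilates of one
function with spectrum in an annulus, such that
$\sum_j\tilde\psi_j*\psi_j*f=f$. By the Fefferman-Stein inequality \cite{fs}
the operator $V\phi=\sum_j2^{-js}\tilde\psi_j*\phi(\cdot,j)$ is bounded from
$Y$ to $X$, and $VU$ is the identity.

\subsection{\it Oscillations}
In the rest of this section we assume that
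\[
 s=n+\sigma,\qquad 0<\sigma<1,
\]
and we fix $1<r<\min\{p,q\}$. Let $Q(x,j)=x+2^{-j}[-1,1]^d$ and
\[
 \osc(F;x,j)=\inf_{c\in\mathbb C}
 \Big(\frac1{|Q(x,j)|}\int_{Q(x,j)}|F-c|^r\Big)^{1/r}.
\]
For $f\in X\subset W^{n,p}$ put $\cO f(x,0)=0$ and
\[
 \cO f(x,j)=2^{j\sigma}\sum_{|\alpha|=n}\osc(\partial^\alpha f;x,j),\qquad j\ge1 .
\]
For fixed $(x,j)$ this is a seminorm in $f$. The next lemma is well known,
cf.\ \cite[\S3.5]{triebel2}.

\begin{lemma}\label{osc}
$\|\cO f\|_Y\lc\|f\|_X$.
\end{lemma}

\begin{proof}
Let $\partial^\alpha f=\sum_iF_i$ be a Littlewood-Paley decomposition. The
sequences $2^{i\sigma}F_i$ and $2^{i(\sigma-1)}|\nabla F_i|$ have norm
$\lc\|f\|_X$ in $Y$. Let $\cM$ be the Hardy-Littlewood maximal operator and
$\cM_rF=(\cM|F|^r)^{1/r}$. We have $\osc(F_i;x,j)\lc\cM_rF_i(x)$, and by
Poincar\'e's inequality also $\osc(F_i;x,j)\lc2^{-j}\cM_r(\nabla F_i)(x)$.
Use the first bound for $i>j$ and the second for $i\le j$. Since
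$0<\sigma<1$, the claim follows from the boundedness of $\cM_r$ on $Y$
\cite{fs}.
\end{proof}

\subsection{\it Jumps}
For a measurable set $A\subset\rr^d$ let
\[
 \beta_A(x,j)=\frac{\min\{|Q(x,j)\cap A|,\,|Q(x,j)\setminus A|\}}{|Q(x,j)|}.
\]
We need a form of the isoperimetric inequality.

\begin{lemma}\label{iso}
Let $\beta_A(x,j)\ge\theta>0$ and $l\ge1$. Then there is a set
$T_l\subset Q(x,j)$ such that
\[
 |T_l|\ge\frac{\theta}{32d}\,2^{-l}|Q(x,j)|,\qquad
 \beta_A(y,j+l)\ge4^{-d-1}\theta\quad\text{for } y\in T_l .
\]
\end{lemma}

\begin{proof}
Divide $Q(x,j)$ into $m^d$ congruent cubes $R$, where $m=2^{l+2}$. If
$y\in R$, then $Q(y,j+l)$ has measure $4^d|R|$ and contains $R$ and all cubes
sharing a face with $R$. Call $R$ \emph{full} if
$|R\setminus A|<\theta|R|/4$, and let $\kappa$ be the proportion of full
cubes. The hypothesis gives $1-\kappa\ge3\theta/4$.

If $\kappa<\theta/2$, then a proportion at least $\theta/4$ of the cubes are
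not full and satisfy $|R\cap A|\ge\theta|R|/4$. Let $T_l$ be their union.

If $\kappa\ge\theta/2$, then $\kappa(1-\kappa)\ge\theta/4$. Join every full
cube to every non-full cube by the lattice path which adjusts the coordinates
in their natural order. Each pair of adjacent cubes is used by at most
$m^{d+1}$ paths. Hence there are at least $\theta m^{d-1}/4$ adjacent pairs
consisting of a full and a non-full cube. Let $T_l$ be the union of the
non-full cubes in these pairs; there are at least $\theta m^{d-1}/(8d)$ of
them.

In both cases, for $y\in T_l$, the sets $A$ and $\rr^d\setminus A$ each meet
$Q(y,j+l)$ in measure at least $\theta|R|/4$.
\end{proof}

Let $f\in X\cap\cP_{n,k}$. The gradient of a Sobolev function vanishes a.e.\
on its zero set. Applying this repeatedly to the difference of $f$ and a
polynomial, we see that $\partial^\alpha f$ takes at most $k$ values for
$|\alpha|=n$. Let $F$ be the real or imaginary part of such a derivative, and
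let $y_1<\dots<y_m$ be the values it takes on sets of positive measure. Then
\[
 F=y_1+\sum_{i<m}h_i\one_{A_i},\qquad h_i=y_{i+1}-y_i,\quad A_i=\{F>y_i\}.
\]
We call all pairs $(h_i,A_i)$ obtained in this way the \emph{jumps} of $f$.
Their number is bounded in terms of $d,n,k$. Any constant is at distance at
least $h_i/2$ from all values of $F$ on $A_i$, or from all values on the
complement. Hence every jump $(h,A)$ satisfies
\begin{equation}\label{jumplow}
 h\,2^{j\sigma}\beta_A(x,j)^{1/r}\le2\,\cO f(x,j),\qquad j\ge1 .
\end{equation}
On the other hand, for $j\ge1$ the kernel $\psi_j$ annihilates polynomials of
degree at most $n$. So Poincar\'e's inequality of order $n$ gives
\begin{equation}\label{jumpup}
 |Uf(x,j)|\lc\sum_{|\alpha|=n}\inf_c\frac{2^{j\sigma}}{|Q(x,j)|}
 \int_{Q(x,j)}|\partial^\alpha f-c|
 \le\sum_{(h,A)}h\,2^{j\sigma}\beta_A(x,j).
\end{equation}

The following lemma is the place where the bound on the number of pieces
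enters the proof.

\begin{lemma}\label{onescale}
Let $f\in X\cap\cP_{n,k}$ and $g=|\cO f|_q$.

(i) $\sum_{j\ge1}|Uf(x,j)|\lc g(x)$.

(ii) For $\delta>0$ there is $\theta>0$, independent of $f$, with the
following property. If $j\ge1$, $0<g(x)<\infty$ and
$|Uf(x,j)|\ge\delta g(x)$, then some jump $(h,A)$ of $f$ satisfies
$h2^{j\sigma}\ge\theta g(x)$ and $\beta_A(x,j)\ge\theta$.
\end{lemma}

\begin{proof}
For a jump $(h,A)$ put $z_j=h2^{j\sigma}$. By \eqref{jumplow},
\begin{equation}\label{twosided}
 z_j\,\beta_A(x,j)\le\min\{z_j,\ (2g(x))^rz_j^{1-r}\}.
\end{equation}
The $z_j$ form a geometric sequence and $r>1$, so the sum over $j$ of the
right-hand side is $\lc g(x)$. Now (i) follows from \eqref{jumpup}. In the
situation of (ii), some jump satisfies $z_j\beta_A(x,j)\gc\delta g(x)$, again
by \eqref{jumpup}. Then \eqref{twosided} gives
$\delta g(x)\lc z_j\le C_\delta\,g(x)$, and hence
$\beta_A(x,j)\gc\delta/C_\delta$.
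\end{proof}

We can now dispose of the easy part of the necessity in Theorem \ref{main}.

\begin{lemma}\label{trivial}
If $s'\ge n+1/p$, then $F^{s'}_{p,q}\cap\cP_{n,k}=\{0\}$.
\end{lemma}

\begin{proof}
By embedding we may take $s'=s=n+1/p$. Suppose that $f\in X\cap\cP_{n,k}$ has
a jump $(h,A)$. The continuous function $x\mapsto|A\cap Q(x,1)|/|Q(x,1)|$ is
not identically $0$ or identically $1$, so $\beta_A(x,1)>0$ for some $x$. By
Lemma \ref{iso} and \eqref{jumplow}, the function $g=|\cO f|_q$ satisfies
$|\{g\ge c2^{l/p}\}|\ge c2^{-l}$ for some $c>0$ and all $l\geq1$. This is
impossible, since $g\in L^p$ by Lemma \ref{osc}. So $f$ has no jumps. It is
then a polynomial in $L^p$, hence zero.
\end{proof}

\section{Families of test functions}

In view of Lemma \ref{trivial}, the implication (i)$\Rightarrow$(ii) in
Theorem \ref{main} remains to be shown only for
\begin{equation}\label{hard}
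 1<p<q<\infty,\qquad s=n+\sigma,\qquad 1/q\le\sigma<1/p .
\end{equation}
Throughout \S\S3--6 we assume \eqref{hard}, and we suppose that
$(e_\nu)_{\nu\in\bbN}\subset\cP_{n,k}$ is an unconditional basis of $X$ with
$\|e_\nu\|_X=1$ and coefficient functionals $e_\nu^*$. This will lead to a
contradiction. Implicit constants may depend on the basis and on
$d,n,k,p,q,s$, but on no parameter introduced later.

Put
\[
 u_\nu=Ue_\nu,\qquad g_\nu=|\cO e_\nu|_q,
\]
and let $v_\nu\in Y'$ represent the functional $\phi\mapsto e_\nu^*(V\phi)$.
Then
\begin{equation}\label{basic}
 \int_\Omega u_\nu v_\nu=1,\qquad
 \|u_\nu\|_Y+\|g_\nu\|_p+\|v_\nu\|_{Y'}\lc1 .
\end{equation}
The \emph{pairing measure} of $e_\nu$ is the measure on $\Omega$ given by
\[
 m_\nu(D)=\int_D|u_\nu v_\nu|;
\]
note that $m_\nu(\Omega)\ge1$. For a finite set of indices and signs
$\eps_\nu=\pm1$ write $T_\eps f=\sum\eps_\nu e_\nu^*(f)e_\nu$. Each $T_\eps$
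is a difference of two coordinate projections, and $\|T_\eps\|\lc1$. The
symbol $\bbE$ denotes the average over independent signs.

Our first tool is a variant of the standard extraction of the diagonal of an
operator, cf.\ \cite[Prop.\ 1.c.8]{lt}.

\begin{lemma}\label{diag}
Let $(\phi_\nu)$ be a finite family in $Y$ and
$a_\nu=\int_\Omega\phi_\nu v_\nu$. Then
\[
 \Big\|\Big(\sum_\nu|a_\nu u_\nu|^2\Big)^{1/2}\Big\|_Y
 +\Big\|\sup_\nu|a_\nu|\,\cO e_\nu\Big\|_Y
 \lc\Big\|\Big(\sum_\nu|\phi_\nu|^2\Big)^{1/2}\Big\|_Y .
\]
\end{lemma}

\begin{proof}
We have $\sum_\nu a_\nu e_\nu=\bbE\,T_\eps V\sum_\nu\eps_\nu\phi_\nu$. By
unconditionality, and by Khinchine's inequality in $Y$, every function
$f_\eps=\sum\eps_\nu a_\nu e_\nu$ satisfies
\[
 \|f_\eps\|_X\lc\bbE\Big\|\sum_\nu\eps'_\nu\phi_\nu\Big\|_Y
 \lc\Big\|\Big(\sum_\nu|\phi_\nu|^2\Big)^{1/2}\Big\|_Y .
\]
Pointwise on $\Omega$ we have
$(\sum|a_\nu u_\nu|^2)^{1/2}\lc\bbE|Uf_\eps|$. Since
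$a_\nu e_\nu=\bbE\,\eps_\nu f_\eps$ and $\cO$ is a seminorm at each point, we
also have $|a_\nu|\cO e_\nu\le\bbE\,\cO f_\eps$. Now apply Minkowski's
inequality and Lemma \ref{osc}.
\end{proof}

To find basis elements living at fine scales we expand modulated bumps. Let
$\chi$ be a real Schwartz function with $\int\chi^2=1$ and $\widehat\chi$
supported in $\{|\xi|\le1/2\}$. For $J\ge1$ put
\[
 f_J(x)=2^{-Js}e^{i2^Jx_1}\chi(x),\qquad
 \ell_J(x)=2^{Js}e^{-i2^Jx_1}\chi(x).
\]
We regard $\ell_J$ as an element of $X^*$. Then $\ell_J(f_J)=1$, and the
Fourier analytic definition of the norms shows that for finite $I\subset\bbN$
\begin{equation}\label{lq}
 \Big\|\sum_{J\in I}\pm f_J\Big\|_X\lc(\#I)^{1/q},\qquad \|\ell_J\|_{X^*}\lc1 .
\end{equation}
Moreover $f_J\to0$ weakly in $X$. Define weights and measures by
\[
 \omega_{J,\nu}=|e_\nu^*(f_J)\,\ell_J(e_\nu)|,\qquad
 \fm_J=\sum_\nu\omega_{J,\nu}\,m_\nu .
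\]
Then
\begin{equation}\label{weights}
 \sum_\nu\omega_{J,\nu}\ge1,\qquad
 \lim_{J\to\infty}\omega_{J,\nu}=0\quad\text{for each }\nu .
\end{equation}
The first proposition says that $\fm_J$ cannot concentrate in space, and that
it moves to fine scales as $J\to\infty$.

\begin{proposition}\label{spread}
(i) For every $\eps>0$ there are a cube $Q_0$ and $\eta>0$ such that for all
$J$
\[
 \fm_J\big((Z\cup(\rr^d\setminus Q_0))\times\bbN_0\big)\le\eps
 \quad\text{whenever } |Z|\le\eta .
\]

(ii) For every cube $Q$ and every $J_0$,
$\lim_{J\to\infty}\fm_J(Q\times[0,J_0])=0$.
\end{proposition}

The second proposition provides the test functions. They are bounded, they
live at arbitrarily fine scales, and they produce jumps on a substantial part
of any prescribed large set.

\begin{proposition}\label{test}
There are a cube $Q_0$ and constants $\eta,\theta,c_0,C_0>0$ with the
following property. Let $\cF\subset\bbN$ be finite, let $J_0\ge1$, and let
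$E_0\subset Q_0$ be measurable with $|Q_0\setminus E_0|\le\eta$. Then there
are $J_1\ge J_0$, a finite set $\cN\subset\bbN\setminus\cF$, functions
$\phi_\nu\in Y$ for $\nu\in\cN$, a measurable set $E\subset E_0$ and a
measurable function $t:E\to[1,\infty)$ such that:

(i) the $\phi_\nu$ are supported in $Q_0\times[J_0,J_1]$, and
$\big|(\sum_\nu|\phi_\nu|^2)^{1/2}\big|_q\le C_0$;

(ii) $\int_Et^p\,dx\ge c_0$;

(iii) for every $x\in E$ there are $\nu\in\cN$, $j\in[J_0,J_1]$ and a jump
$(h,A)$ of $e_\nu$ such that, with $a_\nu=\int_\Omega\phi_\nu v_\nu$,
\[
 |a_\nu|\,h\,2^{j\sigma}\ge c_0\,t(x),\qquad \beta_A(x,j)\ge\theta .
\]
\end{proposition}

\section{Lower bounds for projections}

We now derive a contradiction from Proposition \ref{test} and Lemma
\ref{diag}. Let $L$ be a large integer. Put $\Lambda=L^{1/(q-p)}$, and choose
an integer $K$ so large that
\begin{equation}\label{param}
 M:=LK\ge2^{L+1}\Lambda^q .
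\end{equation}
In particular $M^{1-p/q}\ge L$. We apply Proposition \ref{test} at most $K$
times. The index sets $\cN$ of the different steps will be disjoint, and so
will the ranges of scales $[J_0,J_1+L]$. Define
\[
 \cR=\sup_\nu|a_\nu|\,\cO e_\nu,
\]
where $\nu$ runs over the indices from all steps. As the ranges of scales are
disjoint, property (i) gives
$|(\sum_\nu|\phi_\nu|^2)^{1/2}|_q\le C_0K^{1/q}\one_{Q_0}$. So by Lemma
\ref{diag},
\begin{equation}\label{upper}
 \|\cR\|_Y\lc K^{1/q}.
\end{equation}

In each step we shall also define a function $\Delta\ge0$ on $\rr^d$ with
\begin{equation}\label{Delta}
 \Delta(y)\lc\sum_{j=J_0}^{J_1+L}\cR(y,j)^q .
\end{equation}
Let $\Phi$ be the sum of the functions $\Delta$ constructed so far; initially
$\Phi=0$. Then $\Phi\lc|\cR|_q^q$. We claim that the steps can be arranged so
that at the end
\begin{equation}\label{goal}
 \int\Phi^{p/q}\gc M^{p/q}.
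\end{equation}
Together with \eqref{upper} this gives $LK\lc K$, which is absurd for large
$L$.

To measure progress put $\Theta(z)=(M+z)^{p/q}-M^{p/q}$, so that
$\Theta(z)\le z^{p/q}$. By concavity,
\begin{equation}\label{concave}
 \Theta(z+w)-\Theta(z)\gc\min\{M^{p/q-1}w,\ w^{p/q}\},\qquad 0\le z\le M,\ w\ge0 .
\end{equation}

We describe one step. Let $W=\{y\in\rr^d:\Phi(y)\le M\}$. If
$|Q_0\setminus W|>\eta/2$, then \eqref{goal} holds and we stop. Otherwise we
use Lebesgue's density theorem to find $J_0$, beyond all earlier ranges of
scales, and a set $E_0\subset Q_0\cap W$ with $|Q_0\setminus E_0|\le\eta$,
such that
\begin{equation}\label{density}
 |Q(x,j)\setminus W|\le\frac{\theta}{64d}\,2^{-L}|Q(x,j)|,\qquad x\in E_0,\ j\ge J_0 .
\end{equation}
Apply Proposition \ref{test}, with $\cF$ the set of indices already used. We
shall choose $\Delta$, vanishing outside $W$, so that
\begin{equation}\label{progress}
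 \int\big[\Theta(\Phi+\Delta)-\Theta(\Phi)\big]\gc L\,M^{p/q-1}.
\end{equation}
After $K$ such steps we have $\int\Theta(\Phi)\gc M^{p/q}$, and \eqref{goal}
follows.

\medskip

\emph{Case 1: $\int_{\{t>\Lambda\}}t^p\ge c_0/2$.} Let $\Delta=t^q$ on
$\{x\in E:t(x)>\Lambda\}$ and $\Delta=0$ elsewhere. Property (iii) and
\eqref{jumplow} give \eqref{Delta}. Where $t>\Lambda$ we have
\[
 \min\{M^{p/q-1}t^q,\,t^p\}=M^{p/q-1}t^p\min\{t^{q-p},\,M^{1-p/q}\}
 \ge L\,M^{p/q-1}t^p .
\]
So \eqref{progress} follows from \eqref{concave}.

\medskip

\emph{Case 2: $\int_{\{t\le\Lambda\}}t^p\ge c_0/2$.} Since $t\ge1$ and $q>p$,
\[
 \frac{c_0}{2}\le\sum_{1\le2^i\le\Lambda}2^{(i+1)p}\,|\{t\ge2^i\}|
 \lc\max_{1\le2^i\le\Lambda}2^{iq}\,|\{t\ge2^i\}| .
\]
Thus there is $\lambda\in[1,\Lambda]$ with $\lambda^q|\{t\ge\lambda\}|\gc1$.
For each $x\in E$ with $t(x)\ge\lambda$ take the cube $Q(x,j)$ given by
(iii). By Vitali's covering lemma, finitely many disjoint cubes
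$Q_i=Q(x_i,j_i)$ among them satisfy
\[
 \lambda^q\sum_i|Q_i|\gc1 .
\]
Let $\nu_i$ and $(h_i,A_i)$ be the index and the jump belonging to $x_i$.
Apply Lemma \ref{iso} to $A_i$ and $Q_i$, and intersect the resulting sets
with $W$. By \eqref{density} we obtain, for $1\le l\le L$, sets
$T_{i,l}\subset Q_i\cap W$ with $|T_{i,l}|\gc2^{-l}|Q_i|$ on which
$\beta_{A_i}(\cdot,j_i+l)\gc1$. For $y\in T_{i,l}$, \eqref{jumplow} and (iii)
give
\[
 \cR(y,j_i+l)\gc|a_{\nu_i}|\,h_i\,2^{(j_i+l)\sigma}\gc\lambda\,2^{l\sigma}
 \ge\lambda\,2^{l/q}.
\]
This is the only place where $\sigma\ge1/q$ is used. Define
\[
 \Delta=\lambda^q\sum_i\sum_{l=1}^L2^l\,\one_{T_{i,l}} .
\]
The $Q_i$ are disjoint, so \eqref{Delta} holds, and
$\Delta\le2^{L+1}\Lambda^q\le M$ by \eqref{param}. Finally
$\int\Delta\gc L\lambda^q\sum_i|Q_i|\gc L$. Hence \eqref{progress} again
follows from \eqref{concave}.

\medskip

This proves that (i) implies (ii) in Theorem \ref{main}, given the two
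propositions.

\section{Proof of Proposition \ref{spread}}

Consider the square functions
\[
 S_J=\Big(\sum_\nu|e_\nu^*(f_J)\,u_\nu|^2\Big)^{1/2},\qquad
 S_J'=\Big(\sum_\nu|\ell_J(e_\nu)\,v_\nu|^2\Big)^{1/2}.
\]
A finite sum $\sum\eps_\nu\ell_J(e_\nu)v_\nu$ represents the functional
$\phi\mapsto\ell_J(T_\eps V\phi)$, so it has norm $\lc1$ in $Y'$. By the
inequalities of Khinchine and Minkowski, $\|S'_J\|_{Y'}\lc1$. Therefore, for
measurable $D\subset\Omega$,
\begin{equation}\label{cs}
 \fm_J(D)\le\int_DS_JS_J'\lc\|\one_DS_J\|_Y .
\end{equation}

(i) Let $G_J=|S_J|_q$. For finite $I\subset\bbN$, two applications of
Khinchine's inequality give, pointwise on $\Omega$,
\[
 \Big(\sum_{J\in I}\sum_{\nu\le N}|e_\nu^*(f_J)u_\nu|^2\Big)^{1/2}
 \lc\bbE_\eps\bbE_{\eps'}\Big|UT_\eps\sum_{J\in I}\eps'_Jf_J\Big| ,
\]
where $T_\eps$ is formed with the indices $\nu\le N$. Letting $N\to\infty$
and using \eqref{lq} we get
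\begin{equation}\label{maxG}
 \Big\|\max_{J\in I}G_J\Big\|_p\lc(\#I)^{1/q}.
\end{equation}
Since $q>p$, this forces equi-integrability, by an argument in the spirit of
Kadec and Pe\l czy\'nski \cite{kp}. Fix $\delta>0$ and start with $H=0$. As
long as there is a $J$ with $\|(G_J-H)_+\|_p>\delta$, replace $H$ by
$\max\{H,G_J\}$. Each replacement increases $\|H\|_p^p$ by at least
$\delta^p$. By \eqref{maxG}, after $m$ replacements $m\delta^p\lc m^{p/q}$,
so the process stops. It yields $H\in L^p$ with
$\|(G_J-H)_+\|_p\le\delta$ for all $J$. By \eqref{cs},
\[
 \fm_J(Z'\times\bbN_0)\lc\|\one_{Z'}G_J\|_p\le\delta+\|\one_{Z'}H\|_p
\]
for all $J$ and all measurable $Z'\subset\rr^d$. This implies (i).

(ii) For fixed $(x,j)$ the map $\ell:f\mapsto Uf(x,j)$ is a functional on
$X$, with norm independent of $x$, and
\[
 S_J(x,j)\le\sum_\nu|e_\nu^*(f_J)|\,|\ell(e_\nu)|\lc\|\ell\| .
\]
The part of the sum with $\nu>N$ is bounded, uniformly in $J$, by a constant
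times the norm of $\ell$ on the closed span of $\{e_\nu:\nu>N\}$. This norm
tends to zero as $N\to\infty$, because a basis of a reflexive space is
shrinking \cite[Thm.\ 1.b.5]{lt}. The part with $\nu\le N$ tends to zero as
$J\to\infty$, because $f_J\to0$ weakly. So $S_J(x,j)\to0$, and (ii) follows
from \eqref{cs} by dominated convergence. \qed

\section{Proof of Proposition \ref{test}}

We first locate the pairing measure of a single basis element. For
$0<\delta<1$ let $D_\nu$ be the set of all $(x,j)\in\Omega$ with $j\ge1$,
$0<g_\nu(x)<\infty$ and
\begin{equation}\label{Dnu}
 |u_\nu(x,j)|\ge\delta g_\nu(x),\qquad
 \delta g_\nu(x)^{p-1}\le|v_\nu(x,j)|\le\delta^{-1}g_\nu(x)^{p-1}.
\end{equation}

\begin{lemma}\label{match}
If $\delta$ is small enough, then
$m_\nu(\{j\ge1\}\setminus D_\nu)\le1/4$ for all $\nu$.
\end{lemma}

\begin{proof}
We drop the index $\nu$ and sum only over $j\ge1$. By Lemma \ref{onescale},
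$\sum_j|u(x,j)|\lc g(x)$. So the sets where $g=0$ or $g=\infty$ carry no
mass. We estimate the three remaining parts with the help of \eqref{basic}.

The $\ell^q$ norm of the terms with $|u(x,j)|<\delta g(x)$ is
$\lc\delta^{1/q'}g(x)$. Their mass is therefore
$\lc\delta^{1/q'}\|g\|_p\|v\|_{Y'}\lc\delta^{1/q'}$.

The part where $|v|<\delta g^{p-1}$ has mass $\lc\delta\int g^p\lc\delta$.

If $|v(x,j)|>\delta^{-1}g(x)^{p-1}$ for some $j$, then
$g(x)\le(\delta|v|_{q'}(x))^{1/(p-1)}$. For such $x$,
\[
 \sum_j|u(x,j)v(x,j)|\lc g(x)\,|v|_{q'}(x)\le\delta^{1/(p-1)}|v|_{q'}(x)^{p'},
\]
so this part has mass $\lc\delta^{1/(p-1)}$.
\end{proof}

Fix such a $\delta$, and let $\theta$ be the constant from Lemma
\ref{onescale}, (ii). By Proposition \ref{spread}, (i), with $\eps=1/32$, we
fix $Q_0$ and $\eta$. Now let $\cF$, $J_0$ and $E_0$ be given. None of the
constants below depends on these data.

\subsection{\it Elements living over $E_0$}
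Let $D_0=\Omega\setminus(E_0\times[J_0,\infty))$. By Proposition
\ref{spread} and \eqref{weights} we can fix $J$ so large that
$\fm_J(D_0)\le1/16$ and $\sum_{\nu\in\cF}\omega_{J,\nu}\le1/8$. The indices
with $m_\nu(D_0)>1/4$ have total weight at most $1/4$. Hence there is a
finite set $\cG\subset\bbN\setminus\cF$ such that
\begin{equation}\label{Gweight}
 \sum_{\nu\in\cG}\omega_{J,\nu}\ge\tfrac12,
\end{equation}
and, by Lemma \ref{match}, $m_\nu(D_\nu\setminus D_0)\ge1/2$ for $\nu\in\cG$.
Choose $J_1$ so large that
\[
 \Gamma_\nu=D_\nu\cap(E_0\times[J_0,J_1])
\]
satisfies $m_\nu(\Gamma_\nu)\ge1/4$ for all $\nu\in\cG$. Let
$\Sigma_\nu\subset E_0$ be the projection of $\Gamma_\nu$ to $\rr^d$. For
$x\in\Sigma_\nu$ let $j_\nu(x)$ be the least $j$ with $(x,j)\in\Gamma_\nu$.
By \eqref{Dnu} and Lemma \ref{onescale}, (i),
\begin{equation}\label{compare}
 \int_Zg_\nu^p\lc m_\nu(Z\times\bbN_0)\quad\text{for }Z\subset\Sigma_\nu,
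 \qquad\text{and}\qquad \int_{\Sigma_\nu}g_\nu^p\gc m_\nu(\Gamma_\nu).
\end{equation}
Thus $\int_{\Sigma_\nu}g_\nu^p\ge4b$ for a constant $b>0$.

The function $g_\nu$ may range over many orders of magnitude on $\Sigma_\nu$.
We therefore split it at a median. Choose $\lambda_\nu>0$ such that the sets
\[
 \Sigma_\nu^-=\Sigma_\nu\cap\{g_\nu\le\lambda_\nu\},\qquad
 \Sigma_\nu^+=\Sigma_\nu\cap\{g_\nu\ge\lambda_\nu\}
\]
both satisfy $\int_{\Sigma_\nu^\pm}g_\nu^p\ge2b$. Put
\[
 t_\nu=g_\nu/\lambda_\nu,\qquad w_\nu=\lambda_\nu^{-p}.
\]
The test functions will be placed on the lower halves, and the jumps will be
read off on the upper halves.

\subsection{\it The selection}
We go through $\cG$ in any order and accept some of the indices. To an
accepted index we attach sets $E_\nu^\pm\subset\Sigma_\nu^\pm$. At any moment
let
\[
 \rho=\sum t_\nu^p\,\one_{E_\nu^-},\qquad
 Z=\{\rho>1\}\cup\bigcup E_\nu^+,
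\]
where the sum and the union run over the indices accepted so far. The next
index $\nu$ is accepted if both sets $E_\nu^\pm:=\Sigma_\nu^\pm\setminus Z$
satisfy
\begin{equation}\label{accept}
 \int_{E_\nu^\pm}g_\nu^p\ge b .
\end{equation}
Let $\cA$ be the set of accepted indices. From now on $\rho$ and $Z$ denote
the final function and set. The sets $E_\nu^+$, $\nu\in\cA$, are disjoint.
Also $\rho\le2$, since $t_\nu\le1$ on $E_\nu^-$ and we add to $\rho$ only
where $\rho\le1$. We claim that
\begin{equation}\label{total}
 \sum_{\nu\in\cA}w_\nu\approx1 .
\end{equation}

The upper bound follows from $b\sum_{\cA}w_\nu\le\int\rho\le2|Q_0|$. For the
lower bound, observe that every $\nu\in\cG$ satisfies
$\int_{\Sigma_\nu\cap Z}g_\nu^p\ge b$. For rejected indices this holds
because \eqref{accept} failed, and for accepted ones because
$E_\nu^+\subset Z$. By \eqref{Gweight} and \eqref{compare},
$\fm_J(Z\times\bbN_0)\gc1$. Proposition \ref{spread}, (i), now gives
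$|Z|\gc1$. On the other hand $t_\nu\ge1$ on $E_\nu^+$, so that
\[
 |Z|\le\int\rho+\sum_{\nu\in\cA}|E_\nu^+|
 \le2\sum_{\nu\in\cA}\int t_\nu^p\lc\sum_{\nu\in\cA}w_\nu .
\]
This proves \eqref{total}.

\subsection{\it The test functions}
For $\nu\in\cA$ and a measurable set $F\subset\Sigma_\nu$ define
\[
 \phi_\nu^F(x,j)=
 \begin{cases}
  t_\nu(x)\,\overline{\sgn v_\nu(x,j)}&\text{if } x\in F,\ j=j_\nu(x),\\
  0&\text{otherwise.}
 \end{cases}
\]
By \eqref{Dnu},
\begin{equation}\label{phiF}
 |\phi_\nu^F|\lc\lambda_\nu^{-1}|u_\nu|,\qquad
 \int_\Omega\phi_\nu^F\,v_\nu\gc\lambda_\nu^{-1}\int_Fg_\nu^p .
\end{equation}

We first use the upper halves to control the overlap of the lower ones. Apply
Lemma \ref{diag} to the functions $\phi_\nu^{F}$ with $F=E_\nu^+$,
$\nu\in\cA$. Their coefficients are $\gc\lambda_\nu^{-1}$ by \eqref{accept}
and \eqref{phiF}. As the $E_\nu^+$ are disjoint, the function
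\[
 G=\Big|\Big(\sum_{\nu\in\cA}\lambda_\nu^{-2}|u_\nu|^2\Big)^{1/2}\Big|_q
\]
satisfies
\[
 \|G\|_p^p\lc\sum_{\nu\in\cA}\int_{E_\nu^+}t_\nu^p\lc\sum_{\nu\in\cA}w_\nu\lc1 .
\]
Hence for $\gamma>0$
\[
 \sum_{\nu\in\cA}w_\nu\int_{E_\nu^-\cap\{G>\gamma\}}g_\nu^p
 =\int_{\{G>\gamma\}}\rho\le2\,|\{G>\gamma\}|\lc\gamma^{-p}.
\]
By \eqref{total} we can choose a constant $\gamma$ so large that the
left-hand side is at most $\frac b4\sum_{\cA}w_\nu$. Let
$F_\nu=E_\nu^-\cap\{G\le\gamma\}$ and
\[
 \cN=\Big\{\nu\in\cA:\ \int_{F_\nu}g_\nu^p\ge b/2\Big\}.
\]
By \eqref{accept} and Chebyshev's inequality,
$\sum_{\cN}w_\nu\ge\frac12\sum_{\cA}w_\nu\gc1$.

Finally define
\[
 \phi_\nu=\phi_\nu^{F_\nu}\quad(\nu\in\cN),\qquad
 E=\bigcup_{\nu\in\cN}E_\nu^+,\qquad t=t_\nu\ \text{ on }E_\nu^+ .
\]
By \eqref{phiF}, the function $|(\sum|\phi_\nu|^2)^{1/2}|_q$ is $\lc G$, and
it vanishes where $G>\gamma$. This gives (i). Next,
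$\int_Et^p\ge b\sum_{\cN}w_\nu\gc1$, which is (ii). For (iii) let
$x\in E_\nu^+$ and $j=j_\nu(x)$. Since $(x,j)\in D_\nu$, Lemma
\ref{onescale}, (ii), provides a jump $(h,A)$ of $e_\nu$ with
$h2^{j\sigma}\ge\theta g_\nu(x)$ and $\beta_A(x,j)\ge\theta$. By \eqref{phiF}
we have $a_\nu\gc\lambda_\nu^{-1}$, and so $a_\nu h2^{j\sigma}\gc t(x)$. \qed

\section{Construction of bases}

We prove that (ii) implies (i) in Theorem \ref{main}. For $s=0$ the Haar
system will do. In the other cases we perturb a smooth wavelet basis, by
standard methods.

Let $I_{j,\mu}=2^{-j}(\mu+[0,1)^d)$, and write
$\rho_{j,\mu}=\rho(2^j\cdot-\mu)$ for a function $\rho$. Let $f^s_{p,q}$ be
the space of sequences $\lambda=(\lambda_{j,\mu})$, $j\ge0$, $\mu\in\bbZ^d$,
with norm
\[
 \|\lambda\|=\Big\|\Big(2^{js}\sum_\mu|\lambda_{j,\mu}|\,\one_{I_{j,\mu}}\Big)_j\Big\|_Y .
\]
We use the following fact \cite[Thm.\ 1.20]{triebel-dom}. There are real,
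compactly supported Daubechies functions $\varphi^0,\dots,\varphi^{2^d-1}$,
as smooth as we wish, such that
\begin{equation}\label{wave}
 (\lambda^i)_i\mapsto\sum_{i,j,\mu}\lambda^i_{j,\mu}\,\varphi^i_{j,\mu}
\end{equation}
is an isomorphism onto $X$. Here $\lambda^i\in f^s_{p,q}$, and $\lambda^0$ is
restricted to the level $j=0$. In particular the wavelets form an
unconditional basis of $X$.

\subsection{\it The case $s<0$}
Let $\varphi$ be real, continuous and supported in a cube $Q$, with
$|\varphi|\le C$. Divide $Q$ into $m^d$ equal cubes. On each of them let
$F_m$ take the values $\pm C$ in such a way that it has the same integral as
$\varphi$, and let $F_m=0$ outside $Q$. For each $j$ the norms
$\|\psi_j*(F_m-\varphi)\|_p$ tend to zero as $m\to\infty$, and they are
bounded uniformly in $j$ and $m$. Since $s<0$, it follows that
$F_m\to\varphi$ in $X$. So every wavelet can be approximated arbitrarily well
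by functions in $\cP_{0,3}\subset\cP_{n,3}$. By the principle of small
perturbations \cite[Prop.\ 1.a.9]{lt}, $X$ has an unconditional basis of such
functions.

\subsection{\it The case $s>0$}
Here we approximate only the finitely many generators $\varphi^i$.

\begin{lemma}\label{synth}
Let $s>0$ and $\max\{p,q\}<\tau<\infty$. If $\rho\in B^s_{\tau,1}$ is
supported in a fixed cube, then
\[
 \Big\|\sum_{j,\mu}\lambda_{j,\mu}\,\rho_{j,\mu}\Big\|_X
 \lc\|\rho\|_{B^s_{\tau,1}}\|\lambda\| .
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is finitely supported. If $\zeta\in L^\tau$ is
supported in a fixed cube, H\"older's inequality gives
$\int|\zeta_{j,\mu}G|\lc\|\zeta\|_\tau\int_{I_{j,\mu}}\cM_{\tau'}G$. Since
$\tau'<\min\{p',q'\}$, the operator $\cM_{\tau'}$ is bounded on $Y'$. By
duality,
\begin{equation}\label{zeta}
 \Big\|\Big(2^{js}\sum_\mu|\lambda_{j,\mu}\zeta_{j,\mu}|\Big)_j\Big\|_Y
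 \lc\|\zeta\|_\tau\|\lambda\| .
\end{equation}
Let $F_j=\sum_\mu\lambda_{j,\mu}\rho_{j,\mu}$, and split
$2^{ls}\psi_l*\sum_jF_j$ according to the value of $i=l-j$. For $i\ge1$ we
have $\psi_{j+i}*\rho_{j,\mu}=(\psi_i*\rho)_{j,\mu}$. By \eqref{zeta} this
part has norm $\lc2^{is}\|\psi_i*\rho\|_\tau\|\lambda\|$ in $Y$. For $i\le0$
we use $|\psi_l*F_j|\lc\cM F_j$ and \eqref{zeta}, and obtain the bound
$2^{is}\|\rho\|_\tau\|\lambda\|$. Now sum in $i$.
\end{proof}

\begin{lemma}\label{approx}
Let $1<\tau<\infty$ and $0<s<n+1/\tau$. Every real, compactly supported
$\varphi\in C^{n+1}$ is a limit in $B^s_{\tau,1}$ of real functions in
$\bigcup_k\cP_{n,k}$ which are supported in a fixed cube.
\end{lemma}

\begin{proof}
Let $B$ be the box spline generated by $n+d$ vectors in $\rr^d$, any $d$ of
which are linearly independent. It has compact support and integral one, it
is a polynomial of degree at most $n$ on each of finitely many polytopes, and
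it is of class $C^{n-1}$ if $n\ge1$ \cite[Ch.\ I]{bhr}. Its derivatives of
order $n$ are thus finite linear combinations of indicator functions of
bounded polytopes. Hence $B\in B^{n+1/\tau}_{\tau,\infty}\subset B^s_{\tau,1}$.

Let $B_\eps=\eps^{-d}B(\cdot/\eps)$. Translation is continuous in
$B^s_{\tau,1}$. Therefore $\varphi*B_\eps\to\varphi$ in this space, and
$\varphi*B_\eps=\int\varphi(y)B_\eps(\cdot-y)\,dy$ is the norm limit of its
Riemann sums. These sums have the required form.
\end{proof}

Now let $0<s<n+\min\{1/p,1/q\}$, and choose $\tau>\max\{p,q\}$ with
$s<n+1/\tau$. By Lemma \ref{approx} there are piecewise polynomials
$\tilde\varphi^i$ as close as we wish to $\varphi^i$ in $B^s_{\tau,1}$. By
Lemma \ref{synth}, replacing $\varphi^i$ by $\tilde\varphi^i$ changes the
operator \eqref{wave} by an arbitrarily small amount in norm. So it remains
an isomorphism, and the functions $\tilde\varphi^i_{j,\mu}$ form an
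unconditional basis of $X$. They all belong to one class $\cP_{n,k}$. This
completes the proof of Theorem \ref{main}.

\section{Concluding remarks}

\subsection{\it Unboundedly many pieces}\label{unbounded}
Let $0<s<n+1/p$. Since $B^s_{p,1}\subset F^s_{p,q}$, Lemma \ref{approx} with
$\tau=p$ shows that each wavelet is a limit in $X$ of piecewise polynomials
of degree at most $n$. By the principle of small perturbations, $X$ has an
unconditional basis in $\bigcup_k\cP_{n,k}$, for every $q$. So the
restriction involving $q$ in Theorem \ref{main} is caused precisely by the
uniform bound on the number of pieces.

\subsection{\it Some open problems}

\subsubsection{Growth rates}
For the Haar system the sharp growth of the projection norms in terms of the
number of frequencies is known \cite{su,su-det}. Our argument is qualitative,
since it uses the density theorem and equi-integrability. Do the projections
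of every martingale basis grow at least at the Haar rate, in terms of a
suitable notion of the number of scales?

\subsubsection{Infinitely many pieces}
Battle-Lemari\'e wavelets, treated in \cite{sriv}, have infinitely many
pieces and are not covered by Theorem \ref{main}. The same is true of
orthonormal spline systems with arbitrary knots. To treat the latter one
would need a substitute for Lemma \ref{onescale} which exploits their decay.

\subsubsection{General filtrations}
Corollary \ref{cor} concerns martingale bases, that is, differences of rank
one. Suppose that $\bbE_1,\bbE_2,\dots$ are the conditional expectations of
an arbitrary generating sequence of partitions into sets of finite measure.
Can the operators $\sum\pm(\bbE_{i+1}-\bbE_i)$ be uniformly bounded on
$L^s_p$ when $1/2\le s<1/p$?

\end{document}
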